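\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\thispagestyle{empty}

\centerline{\Large\bf A short proof of the Tutte polynomial inequality}
\smallskip
\centerline{\Large\bf for lattice path matroids}

\bigskip\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.}
Let $M$ be a lattice path matroid with neither loops nor coloops. Knauer, Mart\'inez-Sandoval and Ram\'irez Alfons\'in proved that its Tutte polynomial satisfies
$$T(M;2,0)\cdot T(M;0,2)\geq \tfrac43\cdot T(M;1,1)^2$$
unless $M$ is a direct sum of parallel pairs. We give a short proof of this theorem by one induction over the unit squares of the diagram of $M$. The induction carries two auxiliary inequalities, dual to each other, which hold with equality for a parallel pair. It needs no separate treatment of snakes and no explicit formula for any of the three evaluations.

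\section{Introduction}

For a connected graph $G$, write $\tau(G)$ for the number of its spanning trees, $\alpha(G)$ for the number of its orientations with no directed cycle, and $\alpha^*(G)$ for the number of its orientations in which directed cycles cover all edges. Merino and Welsh~\cite{MW} proposed the first inequality below, and Conde and Merino~\cite{CM} the two successively stronger ones.

\begin{conj}[Merino-Welsh conjectures]\label{conj:MW}
If a connected graph $G$ is loopless and bridgeless, then:
\begin{enumerate}
\item $\max(\alpha(G),\alpha^*(G))\geq\tau(G)$.
\item $\alpha(G)+\alpha^*(G)\geq 2\cdot\tau(G)$. \hfill (Additive)
\item $\alpha(G)\cdot\alpha^*(G)\geq\tau(G)^2$. \hfill (Multiplicative)
\end{enumerate}
\end{conj}

Thomassen~\cite{Tho} obtained the first inequality for sufficiently sparse and sufficiently dense graphs, and V\'ali~\cite{Val} recently widened both ranges. The multiplicative version for series-parallel graphs is due to Noble and Royle~\cite{NR}.

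The numbers $\tau$, $\alpha$ and $\alpha^*$ are the values of the Tutte polynomial at $(1,1)$, $(2,0)$ and $(0,2)$, so the same questions can be asked for matroids without loops or coloops. In this generality Beke, Cs\'aji, Csikv\'ari and Pituk~\cite{BCCP} disproved all three inequalities. Jackson~\cite{Jac} showed that the multiplicative one becomes true at the points $(3,0)$ and $(0,3)$. By a theorem of Liu, reproved by Chen and Xie~\cite{CX}, the least number that can replace $3$ is $2.2266\ldots$. At the original points, the multiplicative inequality was established for split matroids by Ferroni and Schr\"oter~\cite{FS}, and for matroids of small cyclic width or height by Knauer, Mart\'inez-Sandoval and Merino~\cite{KMM}.

\smallskip

Our subject is the following theorem of Knauer, Mart\'inez-Sandoval and Ram\'irez Alfons\'in. As in their paper, the matroid $U_{1,2}$ formed by two parallel elements is called the \emph{trivial snake}.

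\begin{thm}[{\cite[Theorem 1.3]{KMR}}]\label{thm:main}
If a lattice path matroid $M$ has no loops and no coloops, then either $M$ is a direct sum of trivial snakes or
\[
T(M;2,0)\cdot T(M;0,2)\geq\frac43\cdot T(M;1,1)^2 .
\]
\end{thm}

The constant is best possible, as $T(U_{2,3};x,y)=x^2+x+y$ gives equality.

The only earlier proof that we know is the one in~\cite{KMR}. It reduces the theorem to \emph{snakes}, the connected lattice path matroids whose diagrams have no interior lattice point, using a result on the connectivity of minors. It then represents snakes and their duals by graphs, counts the acyclic orientations of these graphs, derives a recursion for the number of bases, and compares the two by a further induction with two infinite families of base cases.

We replace all of these steps by a stronger induction hypothesis. Deletion and contraction of an element $e$ do not prove the theorem directly, because $M\setminus e$ may have a coloop, and then $T(M\setminus e;2,0)\cdot T(M\setminus e;0,2)=0$. We bound a mixed product instead. If $M$ is a connected lattice path matroid with at least two elements, and $e$ is its last element, then
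\[
T(M\setminus e;2,0)\cdot T(M;0,2)\geq\frac43\left(2\cdot T(M\setminus e;1,1)^2+T(M/e;1,1)^2\right).
\]
This inequality and its dual are preserved as the diagram grows square by square, and they yield the theorem along the way.

These two inequalities are the new ingredient, and the other tools are known. The recursion over lattice points in Lemma~\ref{lem:points} is due to Bonin, de Mier and Noy~\cite[Section~6]{BMN}. Lemma~\ref{lem:sum} is a vector form of Jackson's argument~\cite{Jac}, which also appears in~\cite[Lemma~2.2]{NR} and~\cite[Lemma~4.3]{KMR}. The idea of following six parameters through series and parallel operations occurs in~\cite{NR}, where it leads to a computer-checked table of reductions. The passage to direct sums at the end is the same as in~\cite{KMR}.

Section~\ref{sec:basic} recalls the standard facts about matroids that we use. In Section~\ref{sec:lpm} we attach a pair of Tutte polynomials to each square of a diagram and compute it from the neighbouring squares. Section~\ref{sec:proof} contains the induction and the proof of Theorem~\ref{thm:main}.

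\section{Basic definitions and properties}\label{sec:basic}

We describe matroids by their bases; see~\cite{Wel} for background. An element is a \emph{loop} if no base contains it, and a \emph{coloop} if all bases do. If $e$ is not a coloop, the bases of the \emph{deletion} $M\setminus e$ are the bases of $M$ that avoid $e$. If $e$ is not a loop, the bases of the \emph{contraction} $M/e$ are the sets $B\setminus\{e\}$, where $B$ is a base of $M$ containing $e$.

The \emph{Tutte polynomial} $T(M)=T(M;x,y)$ equals $1$ for the empty matroid, and for every element $e$ of $M$ it satisfies
\begin{equation}\label{eq:delcon}
T(M)=\begin{cases}
x\cdot T(M/e)&\text{if $e$ is a coloop,}\\
y\cdot T(M\setminus e)&\text{if $e$ is a loop,}\\
T(M\setminus e)+T(M/e)&\text{otherwise.}
\end{cases}
\end{equation}
In particular, its coefficients are non-negative. It is multiplicative over direct sums, and for the trivial snake it is $x+y$.

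\section{Lattice path matroids and squares}\label{sec:lpm}

Our paths start at the origin and have steps $E=(1,0)$ and $N=(0,1)$. Let $P$ and $Q$ be paths ending at $(m,r)$, and let $p_k$ and $q_k$ be their heights after $k$ steps. Assume that $p_k\le q_k$ for all $k$. The \emph{diagram} of $P$ and $Q$ is the set
\[
D=\{(k-j,j)\in\mathbb Z^2:\ 0\le k\le m+r,\ \ p_k\le j\le q_k\},
\]
and $k$ is the \emph{level} of the point $(k-j,j)$. The \emph{lattice path matroid (LPM)} $M[P,Q]$ has ground set $\{1,\dots,m+r\}$. Its bases are the sets of positions of the $N$-steps of the paths to $(m,r)$ within $D$; see~\cite[Theorem~3.3]{BMN}.

The heights $p_k$ and $q_k$ grow by $0$ or $1$ at each step, which gives two properties of $D$:
\begin{itemize}
\item[(D1)] Every point of $D$ lies on a path from $(0,0)$ to $(m,r)$ within $D$.
\item[(D2)] If $u+N$ and $u+E$ belong to $D$, then so do $u$ and $u+N+E$.
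\end{itemize}
In the situation of (D2) we call $u$ a \emph{square} of $D$. Thus a unit square is named after its lower left corner.

For a point $v\in D$ of level $k$, let $M_v$ have ground set $\{1,\dots,k\}$, and let its bases be the sets of positions of the $N$-steps of the paths to $v$ within $D$. We include a proof of the following recursion from~\cite{BMN}.

\begin{lem}\label{lem:points}
Each $M_v$ is a matroid. The polynomials $T_v=T(M_v)$ satisfy $T_{(0,0)}=1$ and, for $v\neq(0,0)$,
\[
T_v=\begin{cases}
x\cdot T_{v-N}&\text{if } v-E\notin D,\\
y\cdot T_{v-E}&\text{if } v-N\notin D,\\
T_{v-E}+T_{v-N}&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
Suppose that $M_v$ is a matroid and that $v$ has level $k\ge1$. Sort the paths to $v$ by their last step. By (D1), the element $k$ is a coloop exactly when $v-E\notin D$, and a loop exactly when $v-N\notin D$. Moreover, $M_{v-E}=M_v\setminus k$ if $v-E\in D$, and $M_{v-N}=M_v/k$ if $v-N\in D$. Going backwards from $M_{(m,r)}=M[P,Q]$, we see that every $M_v$ is a matroid, and the recursion is~\eqref{eq:delcon}.
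\end{proof}

To each square $u$ we attach the polynomials at its upper left and lower right corners:
\[
F_u=(T_{u+N},\,T_{u+E}).
\]
By Lemma~\ref{lem:points}, the two entries of $F_u$ add up to $T_{u+N+E}$. The \emph{predecessors} of $u$ are those of $u-E$ and $u-N$ that are squares; see Figure~\ref{fig:squares}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\draw[dashed] (-1,0) rectangle (0,1);
\draw[dashed] (0,-1) rectangle (1,0);
\draw[very thick] (0,0) rectangle (1,1);
\fill (-1,1) circle (1.6pt) node[left] {$u+N-E$};
\fill (0,0) circle (1.6pt) node[below left] {$u$};
\fill (1,-1) circle (1.6pt) node[right] {$u+E-N$};
\fill (0,1) circle (1.6pt) node[above] {$u+N$};
\fill (1,0) circle (1.6pt) node[right] {$u+E$};
\end{tikzpicture}
\caption{The square $u$ and its two possible predecessors.}
\label{fig:squares}
\end{figure}

\begin{prop}\label{prop:squares}
Suppose that $P$ and $Q$ meet only at their endpoints, and let $u$ be a square.
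\begin{enumerate}
\item[(a)] If $u$ has no predecessor, then $u=(0,0)$ and $F_u=(x,y)$.
\item[(b)] If its only predecessor is $u-N$, and $F_{u-N}=(f,g)$, then $F_u=(xf,\,f+g)$.
\item[(c)] If its only predecessor is $u-E$, and $F_{u-E}=(f,g)$, then $F_u=(f+g,\,yg)$.
\item[(d)] If it has two predecessors, then $F_u=F_{u-E}+F_{u-N}$.
\end{enumerate}
\end{prop}

\begin{proof}
By (D2), $u-E$ is a square exactly when $u+N-E\in D$, and $u-N$ is a square exactly when $u+E-N\in D$. So Lemma~\ref{lem:points} gives
\[
T_{u+N}=\begin{cases}T_u+T_{u+N-E}&\text{if $u-E$ is a square,}\\ x\cdot T_u&\text{if not,}\end{cases}
\]
\[
T_{u+E}=\begin{cases}T_u+T_{u+E-N}&\text{if $u-N$ is a square,}\\ y\cdot T_u&\text{if not.}\end{cases}
\]
Since $F_{u-E}=(T_{u+N-E},T_u)$ and $F_{u-N}=(T_u,T_{u+E-N})$ whenever they are defined, (b), (c) and (d) follow. In case (a), $u$ is the only point of $D$ on its level, so it lies on both $P$ and $Q$. Hence $u=(0,0)$ and $T_u=1$.
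\end{proof}

\section{The multiplicative Merino-Welsh inequality for LPMs}\label{sec:proof}

Given a pair $F$ of polynomials in $x,y$ with non-negative coefficients, put
\[
(a_0,a_1)=F(2,0),\qquad (b_0,b_1)=F(0,2),\qquad (t_0,t_1)=F(1,1),
\]
and let $a=a_0+a_1$ and $b=b_0+b_1$. We consider three inequalities for $F$:
\begin{align}
a_0\,b&\geq\tfrac43\,(2t_0^2+t_1^2),\tag{A}\label{A}\\
a\,b_1&\geq\tfrac43\,(t_0^2+2t_1^2),\tag{B}\label{B}\\
a\,b&\geq\tfrac43\,(t_0+t_1)^2.\tag{C}\label{C}
\end{align}
For the last square of a diagram, \eqref{C} is the inequality of Theorem~\ref{thm:main} and \eqref{A} is the mixed inequality of the introduction. The plan is the following:
\begin{itemize}
\item Rules (b) and (c) of Proposition~\ref{prop:squares} turn \eqref{A} and \eqref{B} into all three inequalities.
\item Rule (d) preserves each of the three.
\item The first square satisfies \eqref{A} and \eqref{B}, so all later squares satisfy \eqref{C}.
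\end{itemize}

\begin{lem}\label{lem:step}
If $(f,g)$ satisfies \eqref{A} and \eqref{B}, then both $(xf,\,f+g)$ and $(f+g,\,yg)$ satisfy \eqref{A}, \eqref{B} and \eqref{C}.
\end{lem}

\begin{proof}
Let unprimed letters refer to $(f,g)$ and primed letters to $(xf,\,f+g)$. Then
\[
a_0'=2a_0,\qquad a'=a+2a_0,\qquad b'=b_1'=b,\qquad t_0'=t_0,\qquad t_1'=t_0+t_1 .
\]
Put $\delta=(t_0-t_1)^2\geq 0$. From \eqref{A}, \eqref{B}, $b\geq b_1$ and $a\geq a_0$ we get
\begin{alignat*}{3}
a_0'\,b'&=2a_0b&&\geq\tfrac43\,(4t_0^2+2t_1^2)&&=\tfrac43\left(2(t_0')^2+(t_1')^2+\delta\right),\\
a'\,b_1'&\geq ab_1+2a_0b&&\geq\tfrac43\,(5t_0^2+4t_1^2)&&=\tfrac43\left((t_0')^2+2(t_1')^2+2\delta\right),\\
a'\,b'&\geq 3a_0b&&\geq\tfrac43\,(6t_0^2+3t_1^2)&&=\tfrac43\left((t_0'+t_1')^2+2\delta\right).
\end{alignat*}
Dropping $\delta$ gives \eqref{A}, \eqref{B} and \eqref{C} for $(xf,\,f+g)$.

The other case is dual. Swapping the two entries of a pair, and also the variables $x$ and $y$, exchanges $a_0$ with $b_1$, $a_1$ with $b_0$, and $t_0$ with $t_1$. It therefore exchanges \eqref{A} with \eqref{B} and fixes \eqref{C}, and it turns each of the two rules into the other.
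\end{proof}

\begin{lem}\label{lem:sum}
If two pairs satisfy \eqref{A}, \eqref{B} and \eqref{C}, then so does their sum.
\end{lem}

\begin{proof}
Each of the inequalities has the form $\lambda\mu\geq\frac43\|z\|^2$, where the numbers $\lambda,\mu\geq0$ and the vector $z$ depend linearly on the pair, and the norm is Euclidean. Indeed, take $z=(\sqrt2\,t_0,t_1)$, $z=(t_0,\sqrt2\,t_1)$ and $z=t_0+t_1$, respectively. If $(\lambda,\mu,z)$ and $(\lambda',\mu',z')$ come from the two pairs, then the Cauchy-Schwarz and triangle inequalities give
\[
(\lambda+\lambda')(\mu+\mu')\geq\left(\sqrt{\lambda\mu}+\sqrt{\lambda'\mu'}\right)^2\geq\tfrac43\left(\|z\|+\|z'\|\right)^2\geq\tfrac43\,\|z+z'\|^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:induction}
Suppose that $P$ and $Q$ meet only at their endpoints. Then $F_u$ satisfies \eqref{A} and \eqref{B} for every square $u$, and \eqref{C} for every square $u\neq(0,0)$.
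\end{prop}

\begin{proof}
We use Proposition~\ref{prop:squares} and induction on the level of $u$. If $u$ has no predecessor, then $u=(0,0)$ and $F_u=(x,y)$, for which both sides of \eqref{A} and of \eqref{B} equal $4$. If $u$ has one predecessor, apply Lemma~\ref{lem:step}. If it has two, they are distinct points on the same level, so neither is the origin. Both therefore satisfy all three inequalities, and Lemma~\ref{lem:sum} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=M[P,Q]$, and suppose first that $m+r\geq2$ and that $P$ and $Q$ meet only at their endpoints. Their last steps differ, so $u=(m-1,r-1)$ is a square, and the entries of $F_u$ add up to $T(M)$. If $u=(0,0)$, then $M$ is the trivial snake. Otherwise $F_u$ satisfies \eqref{C} by Proposition~\ref{prop:induction}, which is the desired inequality.

In general, cut $P$ and $Q$ at their common lattice points. Every path to $(m,r)$ within $D$ visits these points, so $M$ is the direct sum of the LPMs of the pieces. A piece of length one would be a loop or a coloop, so each piece is of the kind just treated. The ratio $T(M;2,0)\cdot T(M;0,2)/T(M;1,1)^2$ is the product of the corresponding ratios of the pieces. A trivial snake contributes $1$ to this product, and any other piece contributes at least $\frac43$.
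\end{proof}

Since the ratio equals $1$ for a direct sum of trivial snakes, we also recover the description of the equality cases given in~\cite{KMR}.

\begin{cor}
Every LPM $M$ with no loops and no coloops satisfies
$$T(M;2,0)\cdot T(M;0,2)\geq T(M;1,1)^2,$$
and the two sides agree exactly for the direct sums of trivial snakes.
\end{cor}

\end{document}
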